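\documentclass[aip,cha,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{asm}{Assumption}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\trn}{^{\top}}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\LL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}

\title{Contraction theory: A short route to Hausdorff--Riemann Lyapunov measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matveev and Pogromsky showed that a flow uniformly contracts the Hausdorff $d$-measure on a compact positively invariant set if and only if some Hausdorff--Riemann $d$-measure decays exponentially at every instant. We give a short proof of this theorem under the original assumptions and for all real $d$. The same cycle of implications yields their criteria in terms of Lyapunov exponents and of Riemannian metrics.

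The hard step is to find the metric. The existing proof takes it from a result on barycenters of a continuum of positive definite matrices. Here it is built from finitely many geometric means of two matrices and one ordinary integral. Only elementary analysis and textbook matrix inequalities are used.
\end{abstract}

\maketitle

\section*{Lead paragraph}
{\bf
A flow that eventually shrinks all $d$-dimensional volumes may well inflate some of them at first. It is known that this transient growth disappears if volumes are measured in a suitable state-dependent metric, even when $d$ is not an integer. This paper explains the fact by two simple operations. Replacing a metric with the geometric mean of itself and its pullback by the flow halves the time one has to wait for contraction. Once the waiting time is short, an ordinary time average removes it altogether.
}

\section{Introduction}

Contraction theory \cite{LS} studies systems whose trajectories approach one another. If lengths are replaced by $k$-dimensional volumes, one arrives at $k$-contraction \cite{Muld,WKM}. Non-integer dimensions enter through the work of Douady and Oesterl\'e \cite{DO} on the Hausdorff dimension of attractors; see also \cite{Smith,WPMS}.

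Recently, Matveev and Pogromsky \cite{MP} characterized the systems that uniformly contract the Hausdorff $d$-measure. Their key result, Thm.~VIII.1, says that these are exactly the systems for which some Hausdorff--Riemann elliptic $d$-measure is a Lyapunov function on compact sets. It is deduced from three other criteria, Thms.~III.1, IV.1, and V.1.

The main difficulty is the construction of the metric. In \cite{MP}, it is delegated to Prop.~27 of Kawan, Matveev, and Pogromsky \cite{KMP}. There the metric is the barycenter of a continuum of points in the curved space of positive definite matrices, and its differentiability along the flow has to be established. Barycenters were used earlier, for cocycles of isometries, by Bochi and Navas \cite{BN}. Anikushin \cite{An} constructs adapted metrics on exterior powers, whereas the theorem at hand needs one on the state space.

We prove all four theorems without barycenters and without appeal to any result of \cite{MP,KMP}. Our starting point is not new. In discrete time, Bochi and Navas \cite[second proof of Thm.~A]{BN}, adapting \cite[Lem.~6.6]{BGS}, halve the time step by taking midpoints, and Bochi \cite{Bo} applies midpoints to the singular values of matrix cocycles. It is remarked in \cite{BN} that a continuous-time adaptation seems feasible, but the continuous-time proof given there uses barycenters.

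What we add is an elementary passage to continuous time. Halving preserves a two-sided growth bound. Because of this bound, finitely many halvings can be followed by a \emph{linear} average, whose orbital derivative is given by the Newton--Leibniz formula.

The measure-theoretic part uses the ellipsoid coverings of \cite{DO,MP} and the Cantor-type test sets of \cite{MP}. Arranging the implications in a cycle and using the mass distribution principle \cite{Fal} makes Schreiber's subadditive theorem \cite{Sch} and the product inequalities for Hausdorff measures unnecessary.

{\bf Paper outline.}
Section~\ref{sec.mot} explains the idea. Section~\ref{sec.def} recalls uniform $d$-contraction, and Sec.~\ref{sec.main} states the theorem. The metric is constructed in Sec.~\ref{sec.metric}. Section~\ref{sec.meas} gives two estimates of the measures, and Sec.~\ref{sec.proof} assembles the proof. A standard fact on Cantor sets is verified in the Appendix.

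We use the following notation:
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean or spectral norm, $B$ is the open unit ball of $\R^n$, and $I$ is the unit matrix;
\item $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ are the singular values of $A$;
\item positive definite matrices are symmetric, and $Q\le R$ means that $R-Q$ is positive semidefinite;
\item $\lambda_1(R|Q)\ge\dots\ge\lambda_n(R|Q)$ are the roots of $\det(R-\lambda Q)=0$, for symmetric $R$ and positive definite $Q$.
\end{itemize}

\section{Motivation for the construction}
\label{sec.mot}

Let $X(t,x)$ be the Jacobian matrix of the flow of $\dot x=f(x)$. The classical converse Lyapunov construction
\[
P(x)=\frac1T\int_0^T X(t,x)\trn X(t,x)\,dt
\]
gives, with $\dot P$ standing for the orbital derivative,
\[
Df\trn P+P\,Df+\dot P=\frac{X(T,\cdot)\trn X(T,\cdot)-I}{T}.
\]
If $\|X(T,x)\|<1$, the right-hand side is negative definite, which settles the case $d=1$. For $d>1$, it may be indefinite, and the sizes of its eigenvalues relative to $P$ matter. They are close to the doubled finite-time Lyapunov exponents when $T$ is small. Contraction, however, is known only for large $T$. So we first change the metric to make $T$ small, and only then apply the classical formula.

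\section{Uniformly $d$-contractive systems}
\label{sec.def}

Consider the system
\begin{equation}\label{sys}
\dot x=f(x),\qquad f\in C^1(\R^n,\R^n),
\end{equation}
with the flow $\varphi^t$, and a nonempty set $\X\subset\R^n$.

\begin{asm}\label{a1}
There is an open set $O\supset\X$ on which $\varphi^t$ is defined for all $t\ge0$.
\end{asm}

\begin{asm}\label{a2}
The set $\X$ is compact, $\varphi^t(\X)\subset\X$ for $t\ge0$, and the interior of $\X$ is dense in $\X$.
\end{asm}

Fix $d\in(0,n]$. For a compact set $K$, let $\mu_{d,\ve}(K)$ be the infimum of $\sum_j r_j^d$ over finite coverings of $K$ by open balls of radii $r_j\le\ve$. The Hausdorff $d$-measure is $\mu_d(K):=\lim_{\ve\to0+}\mu_{d,\ve}(K)$.

\begin{dfn}[\cite{MP}]
The system \eqref{sys} is called
\begin{enumerate}[\bf i)]
\item \emph{uniformly $d$-contractive on $\X$} if for each $\ve\in(0,1)$ there is $T>0$ such that $\mu_d[\varphi^t(K)]\le\ve\mu_d(K)$ for $t\ge T$;
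\item \emph{exponentially $d$-contractive on $\X$} if there are $\kappa,\lambda>0$ such that $\mu_d[\varphi^t(K)]\le\kappa e^{-\lambda t}\mu_d(K)$ for $t\ge0$.
\end{enumerate}
Here $K$ ranges over the compact subsets of $\X$ with $\mu_d(K)<\infty$, and $T,\kappa,\lambda$ do not depend on $K$.
\end{dfn}

\section{Characterizations of the uniform $d$-contraction}
\label{sec.main}

\subsection{Lyapunov exponents}

Put $k:=\lceil d\rceil$ and $s:=d-k+1\in(0,1]$. The weights $w_1=\dots=w_{k-1}:=1$ and $w_k:=s$ sum to $d$. For an $n\times n$ matrix $A$, let
\[
\omega_d(A):=\prod_{i=1}^k\sigma_i(A)^{w_i}.
\]
We shall use the inequalities of Horn and Weyl:
\begin{gather}
\omega_d(A_1A_2)\le\omega_d(A_1)\,\omega_d(A_2),\label{horn}\\
\prod_{i=1}^k|\eta_i|^{w_i}\le\omega_d(A).\label{weyl}
\end{gather}
Here $\eta_i$ are the eigenvalues of $A$, ordered by decreasing modulus. For integer $d$, see \cite[Sec.~3.3]{HJ}. The general case is the product of the cases $k-1$ and $k$, raised to the powers $1-s$ and $s$.

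The matrix $X(t,x):=D\varphi^t(x)$ is nonsingular and continuous in $(t,x)$. For $x\in\X$, it obeys
\begin{equation}\label{cocycle}
X(t+\tau,x)=X[\tau,\varphi^t(x)]\,X(t,x).
\end{equation}
With $L:=2\max_{\X}\|Df\|$, the variational equation gives
\begin{equation}\label{gron}
e^{-Lt}I\le X(t,x)\trn X(t,x)\le e^{Lt}I,\quad x\in\X,\ t\ge0.
\end{equation}
We put
\begin{gather*}
\Sigma_d(t,x):=t^{-1}\ln\omega_d[X(t,x)],\\
\mathbf{\Sigma}_d:=\sup_{x\in\X}\limsup_{t\to\infty}\Sigma_d(t,x).
\end{gather*}

\subsection{Riemannian metrics}

A \emph{metric} is a continuous map from $\X$ to the positive definite $n\times n$ matrices.

\begin{asm}\label{a3}
The metric $P$ has the orbital derivative $\dot P(x):=\frac{d}{dt}P[\varphi^t(x)]\big|_{t=0+}$ at each $x\in\X$, and $\dot P[\varphi^t(x)]$ is continuous in $t$.
\end{asm}

For such a metric, we put
\begin{gather*}
\LL P:=Df\trn P+P\,Df+\dot P,\\
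\Xi_d^P(x):=\sum_{i=1}^k w_i\,\lambda_i\big(\LL P(x)\big|P(x)\big).
\end{gather*}

\subsection{Hausdorff--Riemann elliptic $d$-measures}

As in \cite{MP}, a metric $P$ is first extended continuously to $\R^n$ so that $m^2I\le P\le M^2I$ for some $m,M>0$. To do this, one may apply Tietze's theorem to $\ln P$. Everything below holds for every such extension. Let $S:=P^{1/2}$.

An ellipsoid is a set $E=c+HB$ with $\det H\ne0$. Its semi-axes in the inner product given by $P(c)$ are the singular values of $S(c)H$. We call $E$ \emph{$(\ve,\alpha)$-admissible} if
\[
\sigma_1[S(c)H]<\ve,\qquad \sigma_1[S(c)H]\le\alpha\,\sigma_n[S(c)H],
\]
and assign it the weight $\varpi(E):=\omega_d[S(c)H]$.

\begin{dfn}[\cite{MP}]
For a compact set $K$, let $\pi_{\ve,\alpha}(K)$ be the infimum of $\sum_j\varpi(E_j)$ over finite coverings of $K$ by $(\ve,\alpha)$-admissible ellipsoids. The \emph{Hausdorff--Riemann elliptic $d$-measure} of $K$ is
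\[
\pi_d^P(K):=\lim_{\alpha\to\infty}\lim_{\ve\to0+}\pi_{\ve,\alpha}(K).
\]
\end{dfn}

The limits exist since $\pi_{\ve,\alpha}$ is non-increasing in both $\ve$ and $\alpha$. In particular, the outer limit is an infimum.

\subsection{The main theorem}

\begin{theorem}[Matveev and Pogromsky]\label{main}
Under Asm.~\ref{a1} and \ref{a2}, the following are equivalent:
\begin{enumerate}[\bf i)]
\item The system is uniformly $d$-contractive on $\X$;
\item The system is exponentially $d$-contractive on $\X$;
\item $\mathbf{\Sigma}_d<0$;
\item $\max_{x\in\X}\Sigma_d(T,x)<0$ for some $T>0$;
\item Some metric $P$ satisfies Asm.~\ref{a3} and $\Lambda:=\sup_{\X}\Xi_d^P<0$;
\item There are $\lambda>0$ and a metric $P$ satisfying Asm.~\ref{a3} such that
\[
\pi_d^P[\varphi^t(K)]\le e^{-\lambda(t-\tau)}\,\pi_d^P[\varphi^\tau(K)]
\]
for all $t\ge\tau\ge0$ and all compact $K\subset\X$ with $\pi_d^P(K)<\infty$.
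\end{enumerate}
Any metric from {\rm v)} serves in {\rm vi)} with $\lambda=-\Lambda/2$.
\end{theorem}

The equivalence i)~$\Leftrightarrow$~vi) is the key result of \cite{MP}. The equivalences of i) with ii), iii), and v) are Thms.~III.1, IV.1, and V.1 there. The value $d=0$ is trivial: both measures then count points, $\omega_0=1$, and $\Xi_0^P=0$, so all six statements are false.

The proof is given in Sec.~\ref{sec.proof}, after the preparations in Secs.~\ref{sec.metric} and \ref{sec.meas}.

\section{Metrics adapted to the flow}
\label{sec.metric}

The following is the main result of this section.

\begin{proposition}\label{prop}
Let $T>0$ and $h=2^{-N}T$, where $N\ge1$ is an integer. There is a metric $P$ satisfying Asm.~\ref{a3} such that
\[
\Xi_d^P(x)\le2\Sigma_d(T,x)+dL\,(e^{2Lh}-1)\quad\forall x\in\X.
\]
\end{proposition}

\subsection{The geometric mean of two matrices}

For positive definite $Q$ and $R$, put
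\begin{gather*}
Q\gm R:=Q^{1/2}\big(Q^{-1/2}RQ^{-1/2}\big)^{1/2}Q^{1/2},\\
\Delta(R|Q):=\sum_{i=1}^k w_i\ln\lambda_i(R|Q).
\end{gather*}
We need two standard properties of the mean \cite[Sec.~4.1]{Bh}. It is non-decreasing in both arguments, and for nonsingular $C$,
\[
(C\trn QC)\gm(C\trn RC)=C\trn(Q\gm R)\,C.
\]
The roots $\lambda_i(R|Q)$ are the eigenvalues of $RQ^{-1}$, and also of $Q^{-1/2}RQ^{-1/2}$. Hence they do not change when both matrices undergo the same congruence, and
\begin{equation}\label{link}
\Delta(C\trn RC|Q)=2\ln\omega_d\big(R^{1/2}CQ^{-1/2}\big).
\end{equation}

The next lemma is a known convexity property, which also underlies \cite{Bo}.

\begin{lemma}\label{half}
For positive definite $Q,G,R$,
\[
\Delta\big(G\gm R\,\big|\,Q\gm G\big)\le\tfrac12\Delta(R|Q).
\]
\end{lemma}

\begin{proof}
After a congruence, $G=I$. The two means are then $R^{1/2}$ and $Q^{1/2}$. By \eqref{weyl} and \eqref{link},
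\[
\Delta(R^{1/2}|Q^{1/2})\le\ln\omega_d(R^{1/2}Q^{-1/2})=\tfrac12\Delta(R|Q).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

For a metric $Q$ and $t\ge0$, define the pullback
\[
(F_tQ)(x):=X(t,x)\trn\,Q[\varphi^t(x)]\,X(t,x).
\]
It is again a metric. The operator $F_t$ is linear, preserves order, and commutes with the pointwise mean $\gm$. Also, $F_tF_\tau=F_{t+\tau}$ by \eqref{cocycle}. Under Asm.~\ref{a3},
\begin{equation}\label{lie}
\LL P=\frac{d}{dt}F_tP\Big|_{t=0+}.
\end{equation}

Put $h_j:=2^{-j}T$, so that $h=h_N$. The metric is given by
\begin{equation}\label{formula}
\boxed{
\begin{gathered}
Q_0:=I,\qquad Q_j:=Q_{j-1}\gm F_{h_j}Q_{j-1},\\
P:=\frac1h\int_0^hF_\tau Q_N\,d\tau .
\end{gathered}}
\end{equation}

{\bf Halving.} We claim that for every $j$, at every $x\in\X$,
\begin{gather}
e^{-Lt}Q_j\le F_tQ_j\le e^{Lt}Q_j\quad\forall t\ge0,\label{A}\\
\Delta(F_{h_j}Q_j|Q_j)\le2h_j\,\Sigma_d(T,x).\label{Bb}
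\end{gather}
For $j=0$, these are \eqref{gron} and \eqref{link}. Let them hold for $Q:=Q_{j-1}$. Monotonicity of the mean gives
\begin{align*}
F_tQ_j&=F_tQ\gm F_{h_j}F_tQ\\
&\le(e^{Lt}Q)\gm(e^{Lt}F_{h_j}Q)=e^{Lt}Q_j,
\end{align*}
and the lower bound in \eqref{A} is obtained in the same way. Next, $F_{h_j}Q_j=F_{h_j}Q\gm F_{h_{j-1}}Q$. So Lem.~\ref{half} with $G:=F_{h_j}Q$ yields
\[
\Delta(F_{h_j}Q_j|Q_j)\le\tfrac12\Delta(F_{h_{j-1}}Q|Q),
\]
which proves \eqref{Bb}.

{\bf Averaging.} Now write $Q:=Q_N$. The function
\[
F_tP=\frac1h\int_t^{t+h}F_\tau Q\,d\tau
\]
is continuously differentiable in $t$. Hence so is $P[\varphi^t(x)]=X(t,x)^{-\top}(F_tP)(x)X(t,x)^{-1}$. Thus Asm.~\ref{a3} holds, and \eqref{lie} gives $\LL P=(F_hQ-Q)/h$.

Fix $x\in\X$ and a vector $v\ne0$. By \eqref{A}, the numbers
\[
r:=\frac{v\trn(F_hQ)v}{v\trn Qv},\qquad \theta:=\frac{v\trn Qv}{v\trn Pv}
\]
lie in $[e^{-Lh},e^{Lh}]$. By the mean value theorem, $r-1=\theta'\ln r$ with $\theta'$ in the same interval. Since $|\ln r|\le Lh$,
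\[
\frac{v\trn(\LL P)v}{v\trn Pv}=\theta\theta'\,\frac{\ln r}{h}\le\frac{\ln r}{h}+L(e^{2Lh}-1).
\]
The Courant--Fischer min-max principle turns this inequality between Rayleigh quotients into
\[
\lambda_i(\LL P|P)\le\frac{\ln\lambda_i(F_hQ|Q)}{h}+L(e^{2Lh}-1).
\]
Summing with the weights $w_i$ and applying \eqref{Bb} completes the proof. \qed

\subsection{From the infinitesimal bound to finite times}

Given a metric $P$, put
\[
Y(t,x):=S[\varphi^t(x)]\,X(t,x)\,S(x)^{-1}.
\]
The following estimate is classical; cf.~\cite{Smith}.

\begin{lemma}\label{dini}
If $P$ satisfies Asm.~\ref{a3} and $\Xi_d^P\le\Lambda$ on $\X$, then $\omega_d[Y(t,x)]\le e^{\Lambda t/2}$ for all $t\ge0$ and $x\in\X$.
\end{lemma}

\begin{proof}
Let $u(t):=2\ln\omega_d[Y(t,x)]$ and $y:=\varphi^t(x)$. Since $Y$ also obeys \eqref{cocycle}, relations \eqref{horn} and \eqref{link} give
\[
u(t+\tau)-u(t)\le\Delta\big(F_\tau P(y)\big|P(y)\big),\qquad\tau>0.
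\]
At the point $y$, we have $F_\tau P=P+\tau\LL P+o(\tau)$ by \eqref{lie}. So $\lambda_i(F_\tau P|P)=1+\tau\lambda_i(\LL P|P)+o(\tau)$, and the right-hand side above equals $\tau\,\Xi_d^P(y)+o(\tau)$. Thus $u$ is continuous, $u(0)=0$, and its upper right Dini derivative nowhere exceeds $\Lambda$. Hence $u(t)\le\Lambda t$.
\end{proof}

\section{Two estimates of Hausdorff--Riemann measures}
\label{sec.meas}

In this section, $P$ is any metric and $K\subset\X$ is compact. Both arguments go back to \cite{DO}.

\subsection{Comparison with the Hausdorff measure}

\begin{lemma}\label{sand}
With $C_0:=2^n(2\sqrt n/m)^d$,
\[
C_0^{-1}\mu_d(K)\le\pi_d^P(K)\le M^d\mu_d(K).
\]
\end{lemma}

\begin{proof}
A ball of radius $r\le\ve$ is $(2M\ve,\alpha)$-admissible for $\alpha\ge M/m$, and its weight is at most $M^dr^d$. This gives the second inequality.

Let $E=c+HB$ be $(\ve,\alpha)$-admissible. Its Euclidean semi-axes $a_i:=\sigma_i(H)$ are at most $\sigma_i[S(c)H]/m<\ve/m$. The box with sides $2a_i$ around $E$ is covered by
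\[
\prod_{i<k}\lceil a_i/a_k\rceil\le2^n\prod_{i<k}(a_i/a_k)
\]
cubes of side $2a_k$. Each cube lies in an open ball of radius $2\sqrt n\,a_k$. The $d$th powers of these radii sum to at most $2^n(2\sqrt n)^d\omega_d(H)\le C_0\varpi(E)$. Hence $\mu_{d,2\sqrt n\ve/m}(K)\le C_0\pi_{\ve,\alpha}(K)$, and the first inequality follows.
\end{proof}

\subsection{Area type inequality}

\begin{lemma}\label{area}
Let $t\ge0$ and $\Omega:=\max_{x\in\X}\omega_d[Y(t,x)]$. Then $\pi_d^P[\varphi^t(K)]\le\Omega\,\pi_d^P(K)$.
\end{lemma}

\begin{proof}
Write $g:=\varphi^t$ and $Y:=Y(t,\cdot)$, and fix $\eta>0$. Choose a compact neighborhood $\mathcal N\subset O$ of $\X$ on which $\omega_d(Y)\le(1+\eta)\Omega$. Let $b\ge1$ bound the norms of $Y$, $Y^{-1}$, and $(Dg)^{-1}$ on $\mathcal N$.

Fix $\alpha\ge1$, and let $E=c+HB$ be an $(\ve,\alpha)$-admissible ellipsoid that meets $K$. Then $\|H\|<\ve/m$ and $\|H\|\|H^{-1}\|\le\alpha M/m$. If $\ve$ is small, then $E\subset\mathcal N$, and for $u\in B$ the mean value inequality gives
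\begin{gather*}
g(c+Hu)=g(c)+Dg(c)H(u+v),\\
\|v\|\le b\,\frac{\alpha M}{m}\,\sup_{y\in E}\|Dg(y)-Dg(c)\|\le\eta.
\end{gather*}
The required smallness of $\ve$ does not depend on $E$, since $Dg$ is uniformly continuous on $\mathcal N$. Therefore
\[
g(E)\subset E':=g(c)+H'B,\quad H':=(1+\eta)Dg(c)H.
\]
We have $S[g(c)]H'=(1+\eta)\,Y(c)\,S(c)H$. So $E'$ is $\big((1+\eta)b\ve,\,b^2\alpha\big)$-admissible, and $\varpi(E')\le(1+\eta)^{d+1}\Omega\,\varpi(E)$ by \eqref{horn}. Applying this to those members of a covering that meet $K$, we get
\[
\pi_{(1+\eta)b\ve,\,b^2\alpha}[g(K)]\le(1+\eta)^{d+1}\Omega\,\pi_{\ve,\alpha}(K).
\]
Let $\ve\to0$, then $\alpha\to\infty$, and then $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{sec.proof}

We need one test set. Its properties are checked in the Appendix.

\begin{lemma}\label{cantor}
There are a compact set $Z\subset\R^n$ with $\mu_d(Z)<\infty$ and a Borel probability measure $\nu$ on $Z$ such that
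\[
\nu(W)\le4\prod_{i=1}^k\ell_i^{w_i}
\]
for any Borel set $W\subset Z$ whose projection onto the $i$th axis has diameter at most $\ell_i>0$, $i=1,\dots,k$.
\end{lemma}

We prove the cycle i)~$\Rightarrow$~iv)~$\Rightarrow$~v)~$\Rightarrow$~vi)~$\Rightarrow$~ii)~$\Rightarrow$~i), and then v)~$\Rightarrow$~iii)~$\Rightarrow$~iv).

{\bf i) $\Rightarrow$ iv):}
Choose $\ve\in(0,1)$ with $4^{d+1}\mu_d(Z)\,\ve\le1/2$, take the corresponding $T$ from i), and put $g:=\varphi^T$. Let $x$ be an interior point of $\X$, and let
\[
A:=Dg(x)=U\operatorname{diag}(\sigma_1,\dots,\sigma_n)V\trn
\]
be a singular value decomposition. On a small ball in $\X$ centered at $x$, we have $\|Dg-A\|\le\sigma_n/2$, and hence $\|g(y)-g(z)\|\ge\|A(y-z)\|/2$. Take $\rho>0$ so small that $K:=x+\rho VZ$ lies in this ball. The map $\psi(u):=g(x+\rho Vu)$ sends $Z$ onto $g(K)$, and
\[
\|\psi(u)-\psi(u')\|\ge\tfrac12\rho\,\sigma_i\,|u_i-u_i'|\quad\forall i.
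\]
So Lem.~\ref{cantor} applies, with $\ell_i=4r/(\rho\sigma_i)$, to the $\psi$-preimage of any ball of radius $r$. This preimage thus has $\nu$-measure at most $4(4r/\rho)^d/\omega_d(A)$. If balls of radii $r_j$ cover $g(K)$, their preimages cover $Z$, and so $\rho^d\omega_d(A)\le4^{d+1}\sum_jr_j^d$. Since $\mu_d(K)=\rho^d\mu_d(Z)<\infty$, it follows that
\[
\rho^d\omega_d(A)\le4^{d+1}\mu_d[g(K)]\le4^{d+1}\ve\rho^d\mu_d(Z)\le\rho^d/2.
\]
Thus $\omega_d[X(T,x)]\le1/2$ in the interior of $\X$, and by continuity on all of $\X$.

{\bf iv) $\Rightarrow$ v):} Apply Prop.~\ref{prop} with $N$ large enough.

{\bf v) $\Rightarrow$ vi):} Apply Lem.~\ref{area} to the compact set $\varphi^\tau(K)\subset\X$ and the time $t-\tau$. By Lem.~\ref{dini}, $\Omega\le e^{\Lambda(t-\tau)/2}$. This also proves the last claim of the theorem.

{\bf vi) $\Rightarrow$ ii):} If $\mu_d(K)<\infty$, Lem.~\ref{sand} shows that $\pi_d^P(K)<\infty$ and
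\[
\mu_d[\varphi^t(K)]\le C_0e^{-\lambda t}\pi_d^P(K)\le C_0M^de^{-\lambda t}\mu_d(K).
\]

{\bf ii) $\Rightarrow$ i):} This is immediate.

{\bf v) $\Rightarrow$ iii):} By \eqref{horn} and Lem.~\ref{dini}, $\omega_d[X(t,x)]\le(M/m)^de^{\Lambda t/2}$. Hence $\mathbf{\Sigma}_d\le\Lambda/2<0$.

{\bf iii) $\Rightarrow$ iv):} Each $x\in\X$ has a time $t\ge1$ with $\omega_d[X(t,x)]<1/2$. This inequality persists near $x$. So, by compactness, such times can be chosen from a common interval $[1,\tau]$. Cut the trajectory of $x$ over $[0,T]$ into successive pieces of this kind, until the remaining time is less than $\tau$. There are at least $T/\tau-1$ pieces. By \eqref{horn}, \eqref{cocycle}, and \eqref{gron},
\[
\omega_d[X(T,x)]\le2^{1-T/\tau}e^{dL\tau/2}\quad\forall x\in\X,
\]
which is less than $1$ for large $T$. \qed

\begin{remark}
Density of the interior of $\X$ was used only for {\rm i)~$\Rightarrow$~iv)}. Without it, {\rm iii)}, {\rm iv)}, and {\rm v)} remain equivalent and imply the other statements. This recovers the corresponding remarks in \cite{MP}.
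\end{remark}

\section{Conclusions}

The characterization of uniform $d$-contraction found in \cite{MP} follows from the explicit formula \eqref{formula} and elementary covering arguments. The geometric mean shortens the time needed for contraction without worsening the rate. The linear average then supplies the orbital derivative.

The second operation introduces an error of order $h$, which is absent from the barycentric estimate of \cite{KMP}. This error does not affect the theorem, since $h$ can be taken arbitrarily small. In return, the metric requires only finitely many matrix square roots and one integration, and no nonlinear mean ever has to be differentiated.

\appendix
\section{Proof of Lemma~\ref{cantor}}

Put $q:=2^{-1/s}\le1/2$. Starting from $[0,1]$, repeatedly replace each closed interval by its two end subintervals of relative length $q$. Stage $j$ consists of $2^j$ intervals of length $q^j$ with disjoint interiors. Let $\mathcal C$ be the limit set, and let $\nu_0$ be the probability measure on $\mathcal C$ that gives each of these intervals the mass $2^{-j}=q^{js}$. For $s=1$, this is the Lebesgue measure on $[0,1]$.

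An interval of length $\ell\in[q^{j+1},q^j)$ meets at most two intervals of stage $j$. Its mass is therefore at most $2q^{js}=4q^{(j+1)s}\le4\ell^s$. For $\ell\ge1$, this bound is trivial.

Take $Z:=[0,1]^{k-1}\times\mathcal C\times\{0\}^{n-k}$, and let $\nu$ be the product of the Lebesgue measure on $[0,1]^{k-1}$ and $\nu_0$. The bound on $\nu(W)$ follows at once. Finally, for each $j$, the set $Z$ is covered by $2^j\lceil q^{-j}\rceil^{k-1}\le2^{k-1}q^{-jd}$ cubes of side $q^j$. Each of them lies in an open ball of radius $\sqrt n\,q^j$. Hence $\mu_d(Z)\le2^{k-1}n^{d/2}$. \qed

\end{document}
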